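\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\F{\mathcal{F}}
\def\LL{\mathfrak{L}}
\def\Aut{\mathrm{Aut}}
\def\Sp{\mathrm{Sp}}
\def\Hom{\mathrm{Hom}}
\def\sltwo{\mathfrak{sl}_2}
\begin{document}

\begin{center}
{\LARGE\bf Relations between holonomies and complete integrability in any dimension}\footnote{Math. classification: 32S65, 34C08, 14D05}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study deformations of a vector field in $\C^n$ with $n-1$ generic polynomial first integrals, one of which has degree at least $2n+2$. Take a loop in a regular fiber which is not contractible in the projective closure of that fiber. We prove that if the deformed holonomy of this one loop is the identity, then the same is true for all loops. If the deformation does not raise the degree, then the deformed field has again $n-1$ polynomial first integrals. This extends the planar rigidity theorems of Ilyashenko and of Movasati and Nakai to arbitrary relations and to arbitrary dimension. The proof uses Picard--Lefschetz theory, the Johnson homomorphism, Cartan's classification of primitive Lie algebras and the Ax--Schanuel theorem for Gauss--Manin connections.
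\end{abstract}

\section{Introduction}

A loop in a leaf of a holomorphic foliation is an identity cycle if it is not contractible in the leaf and its holonomy is the identity. Foliations with algebraic leaves have many such cycles, and one expects them to disappear under a deformation unless the deformation is again integrable. In the plane this has been studied through the first non-zero Melnikov function, which is an iterated integral \cite{Fr,Ga}. Its length grows with the depth of the loop in the lower central series, and its vanishing has been analyzed only for special loops or for generic deformations. Here we treat all loops at once, for foliations by curves in any dimension.

Let $n\geq 2$ and let $f=(f_1,\ldots,f_{n-1}):\C^n\to\C^{n-1}$ be a polynomial map with degrees $1\leq d_1\leq\cdots\leq d_{n-1}=d$. Its Jacobian vector field $X_f$ is defined by
$$
df_1\wedge\cdots\wedge df_{n-1}\wedge dP=X_f(P)\,dx_1\wedge\cdots\wedge dx_n .
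$$
This field is tangent to the fibers of $f$, and for generic $f$ it has degree $m:=\sum(d_i-1)$. Consider a holomorphic family of polynomial vector fields of bounded degree
\begin{equation}\label{def}
\F_\epsilon:\quad X_\epsilon=X_f+\epsilon Y_1+\epsilon^2Y_2+\cdots,\qquad \epsilon\in(\C,0).
\end{equation}
Let $b$ be a regular value of $f$, let $U_b:=f^{-1}(b)$, and let $M_b$ be the closure of $U_b$ in $\PP^n$. For $\delta\in\pi_1(U_b,p)$ we denote by $h_\delta$ the holonomy of $\F_\epsilon$ along $\delta$, computed on a transversal section at $p$. The classical result is for $n=2$.

\medskip
\noindent{\bf Theorem} (Ilyashenko \cite{Il}). {\it Let $n=2$, let $f$ be generic, and let $X_\epsilon=X_f+\epsilon Y$ with $\deg Y\leq m$. If $\delta$ is a vanishing cycle and $h_\delta$ is the identity for all $\epsilon$, then $X_\epsilon$ is Hamiltonian.}

\medskip
Movasati and Nakai \cite{MN} reached the same conclusion when $\delta$ is the commutator of two suitable intersecting vanishing cycles. Gavrilov, Movasati and Nakai \cite{GMN} proved non-persistence for generic perturbations and cycles, and for commutators in quadratic Hamiltonian foliations. Other extensions of Ilyashenko's theorem concern foliations of codimension one \cite{Mo,CS}, or the relative exactness of polynomial forms \cite{Pu,Bo}. In the following theorem, generic means outside a proper algebraic subset.

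\begin{theo}\label{main}
Let $n\geq2$, $d\geq 2n+2$, and let $f$ be generic. Assume that there is one loop $\delta\in\pi_1(U_b,p)$, not contractible in $M_b$, such that $h_\delta$ is the identity for all $\epsilon\in(\C,0)$. Then:
\begin{enumerate}
\item The holonomy of $\F_\epsilon$ along every loop of $U_b$ is the identity.
\item If $\deg X_\epsilon\leq m$, then $X_\epsilon=X_{f_\epsilon}$ for a holomorphic family $f_\epsilon$ of polynomial maps of degrees $d_1,\ldots,d_{n-1}$ which equals $f$ at $\epsilon=0$. In particular $\F_\epsilon$ has $n-1$ independent polynomial first integrals.
\end{enumerate}
\end{theo}

No genericity is required of the loop or of the deformation. For instance, $\delta$ may be the commutator of any two loops with non-zero intersection number, or an element of any term of the derived series, as long as it is not contractible in $M_b$. One can also state the result without a parameter.

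\begin{coro}\label{cor}
For $f$ as in Theorem \ref{main} and any loop $\delta$ not contractible in $M_b$, there is a neighborhood of $X_f$ in the space of vector fields of degree $\leq m$ in which every field having $\delta$ as an identity cycle is a Jacobian vector field.
\end{coro}

For $n\geq3$ there is a phenomenon which is absent from the plane. Take $f=(z,q(x,y))$ with $q$ generic of degree $d$, and $X_\epsilon=X_f+\epsilon\,\partial_z$. If $d\tau$ is the time form of $X_f$, then
\begin{equation}\label{example}
h_\delta(z,t)=\Big(z+\epsilon\int_{\delta_t}d\tau,\ t\Big).
\end{equation}
These holonomies commute and they are not all trivial, although the monodromy of $f$ is that of a generic polynomial. Thus monodromy alone does not imply Theorem \ref{main}. One must use that the fibers vary in every direction, and this is the role of the Ax--Schanuel theorem in the proof.

The neighborhood in Corollary \ref{cor} depends on $\delta$. For this reason our results do not decide whether a generic polynomial foliation has no identity cycles at all (see \cite{Il2}). We also do not claim that the bound $2n+2$ is optimal.

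In \S\ref{first} we isolate the properties of a family of curves which are needed, and we verify them for a generic polynomial map. In \S\ref{second} we prove Theorem \ref{general}, which holds for all such families, and deduce Theorem \ref{main} from it.

\section{Deformation of foliations by algebraic curves}\label{first}

Let $B$ be a smooth irreducible affine variety of dimension $n-1$ and let $M\to B$ be a smooth projective family of connected curves of genus $g$. Let $D\subset M$ be a non-empty divisor which is \'etale over $B$. Put $U=M\setminus D$ and denote by $f:U\to B$ the projection. For a base point $b\in B$ we write
$$
\pi=\pi_1(U_b,p),\quad \bar\pi=\pi_1(M_b,p),\quad H=H_1(U_b,\C),\quad \bar H=H_1(M_b,\C).
$$
Thus $\bar H=H/Z$, where $Z$ is the radical of the intersection form. Let $\Gamma$ be the image of $\pi_1(B,b)$ in the mapping class group of $U_b$. Let
$$
G\cong \Sp(\bar H)\ltimes\Hom(\bar H,Z)
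$$
be the group of automorphisms of $H$ which preserve the intersection form and fix $Z$ pointwise. Recall that a mapping class acting trivially on $\bar H$ has a Johnson invariant in $\Lambda^3\bar H/\bar H$ \cite{Jo1}.

\begin{defi}\label{large}
We say that $f$ is \emph{large} if
\begin{enumerate}
\item the map from $B$ to the moduli space of curves of genus $g$ is generically finite onto its image;
\item the Zariski closure of $\Gamma$ in $\mathrm{GL}(H)$ is $G$;
\item some element of $\Gamma$ acts trivially on $\bar H$ and has non-zero Johnson invariant;
\item $g\geq 2n+1$, and $\Gamma$ contains the Dehn twists along $2n-1$ disjoint simple closed curves of $U_b$ whose union does not separate $M_b$.
\end{enumerate}
\end{defi}

It is the first condition which fails in example (\ref{example}).

Now let $f$ be a generic polynomial map, and let $f_i^+$ be the homogeneous part of top degree of $f_i$. The hypersurfaces $f_i^+=0$ meet transversally in $\PP^{n-1}$. So the closure of every fiber of $f$ is a complete intersection curve which is smooth at infinity and transversal to the hyperplane at infinity, at points independent of the fiber. Such a curve is connected and each of its components meets infinity. Consequently:
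\begin{equation}\label{fibers}
\parbox{0.85\textwidth}{$f$ is flat and surjective, all its fibers are reduced and connected, and each fiber contains finitely many zeros of $X_f$.}
\end{equation}
The same holds for $f^+=(f_1^+,\ldots,f_{n-1}^+)$. By restricting $f$ over an affine Zariski open set $B$ of regular values we are in the situation above. The group $\Gamma$ does not depend on the choice of $B$.

\begin{prop}\label{generic}
A generic polynomial map with $d\geq 2n+2$ is large.
\end{prop}

\begin{proof}
Let $S=\{f_1=\cdots=f_{n-2}=0\}$, so that $S=\C^2$ if $n=2$. It is the complement of a smooth hyperplane section in a smooth complete intersection surface, and so $H_1(S,\C)=0$. Let $A$ be the affine space of polynomials with top part $f_{n-1}^+$. Let $\Delta\subset A$ be the set of those $q$ for which $0$ is a critical value of $q|_S$.

The form $df_1^+\wedge\cdots\wedge df_{n-1}^+$ has no zero on the cone $f_1^+=\cdots=f_{n-2}^+=0$ except the origin. This follows from transversality at the points where $f_{n-1}^+=0$, and from Euler's identity at the other points. Hence the critical points of $q|_S$ remain bounded when $dq$ does, and $\Delta$ is finite over the quotient of $A$ by the constants. By the Zariski--van Kampen theorem, the fundamental group of $A\setminus\Delta$ is generated by loops in the generic line $f_{n-1}+\C$. Therefore $\Gamma$ contains the monodromy of all the curves $S\cap\{q=0\}$, $q\in A\setminus\Delta$.

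\emph{Condition 2.} The points at infinity are fixed, so $\Gamma$ acts on $H$ through $G$. The vanishing cycles of $f_{n-1}|_S$ span $H$, because $H_1(S,\C)=0$. They are conjugate up to sign, because $\Delta$ is the image of an affine bundle over $S$ and hence irreducible (see \cite{La} and \cite[Proposition 1]{MN}). By the Picard--Lefschetz formula the action on $\bar H$ is irreducible, and by \cite[\S4.4]{De} its image is Zariski dense in $\Sp(\bar H)$.

A Levi subalgebra now gives a splitting $H=\bar H\oplus Z$ in which the Lie algebra of the closure of $\Gamma$ is $\mathfrak{sp}(\bar H)\oplus\Hom(\bar H,Z')$, for some subspace $Z'\subset Z$. For a vanishing cycle $(v,z)$ we have $v\neq0$, and this Lie algebra contains $x\mapsto\langle x,v\rangle(v,z)$. So $z\in Z'$. Since the vanishing cycles span $H$, we get $Z'=Z$.

\emph{Conditions 3 and 4.} Fix $x_0\in S$. Since $f_{n-1}^+$ is generic, the polynomial $f_{n-1}^+(x-x_0)\in A$ cuts on $S$ a curve with an ordinary $d$-fold point at $x_0$. The Milnor fiber $\Phi$ of this point has genus $(d-1)(d-2)/2\geq n(2n+1)\geq10$. A generic nearby element of $A$ is a Morsification. Hence $\Phi$ embeds in $U_b$, and $\Gamma$ contains the geometric monodromy group of the singularity, extended by the identity.

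We use the theorem of Portilla Cuadrado and Salter \cite{PS}. For an isolated plane curve singularity which is not of type $A$ or $D$ and whose Milnor fiber has genus at least $5$, the geometric monodromy group consists of all mapping classes preserving the Hamiltonian framing of the Milnor fiber, relative to the boundary.

Let $\nu$ be the winding number function of this framing, and $T_a$ the Dehn twist along $a$. For curves and arcs $c$ one has $\nu(T_ac)=\nu(c)+\langle c,a\rangle\nu(a)$. Moreover, the sum of $\nu$ over the oriented boundary of a subsurface is its Euler characteristic. By the first formula and Euclid's algorithm, every one-holed torus in $\Phi$ contains a non-separating curve with $\nu=0$, and the twist along it preserves the framing. Taking $2n-1$ disjoint one-holed tori, we get condition 4.

Next take three disjoint homologous non-separating curves $a_0,a_1,a_2$ in $\Phi$ such that $a_0\cup a_1$ and $a_1\cup a_2$ bound subsurfaces of genus one with disjoint interiors. Then $\nu(a_0)-2\nu(a_1)+\nu(a_2)=0$, and so $T_{a_0}T_{a_1}^{-2}T_{a_2}$ preserves the framing. It acts trivially on homology. By \cite{Jo1} its Johnson invariant is
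$$
\pm[a_1]\wedge(u_1\wedge v_1-u_2\wedge v_2),
$$
where $(u_i,v_i)$ is a symplectic pair in the $i$-th subsurface. This is a non-zero element of the kernel of the contraction $\Lambda^3\bar H\to\bar H$, so it is not zero modulo $\bar H$. This is condition 3.

\emph{Condition 1.} The condition says that the Kodaira--Spencer map is injective at some point. It is open, so one example is enough. Choose distinct points $p_1,\ldots,p_{n-1}\in S$ and linearly independent covectors $\theta_k=(\theta_{k,1},\ldots,\theta_{k,n-2},1)$. Consider the polynomials $q\in A$ such that
$$
q(p_k)=0,\qquad dq+\sum_i\theta_{k,i}\,df_i=0\ \hbox{ at } p_k,\qquad k=1,\ldots,n-1 .
$$
They exist because $d-1\geq 2n-2$. For the same reason we may add to $q$ any product $\prod_kQ_k(x-p_k)$ of quadratic forms. By Bertini's theorem a generic such $q$ cuts on $S$ a curve with nodes at the $p_k$ and no other singular point. Its closure is stable, since its dualizing sheaf $\mathcal O(\sum d_i-n-1)$ is ample.

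Near $p_k$ the fibers of $(f_1,\ldots,f_{n-2},q)$ have an equation $uv=s_k(t)$, where $ds_k(0)$ is a non-zero multiple of $\theta_k$. So the smoothing parameters $s_k$ are local coordinates in the base, and the map to the moduli space of stable curves is finite near $0$.
\end{proof}

We return to an arbitrary family $f:U\to B$. Let $X$ be a nowhere zero regular vector field on $U$ tangent to the fibers, and let $d\tau$ be the dual relative $1$-form. Consider a formal deformation
\begin{equation}\label{formal}
X_\epsilon=X+\epsilon Y_1+\epsilon^2Y_2+\cdots
\end{equation}
by regular vector fields on $U$. We identify a transversal section at $p$ with the germ $(B,b)$. The holonomy $h_\delta$ is a formal series in $\epsilon$. With paths composed from left to right, $\rho(\delta):=h_\delta^*$ is a representation of $\pi$ by automorphisms of $\mathcal O^{\rm an}_{B,b}[[\epsilon]]$ which are the identity modulo $\epsilon$.

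Triviality of the holonomy depends only on the free homotopy class of the loop. By the identity theorem, applied at each order in $\epsilon$, it persists when the loop is moved continuously through the fibers. Thus
\begin{equation}\label{inv}
\ker\rho\ \hbox{ is a normal subgroup of $\pi$ which is invariant under }\Gamma.
\end{equation}
If $\rho$ is not trivial, let $j$ be the first order in $\epsilon$ at which it is not trivial. Then
$$
\log\rho(\delta)=\epsilon^jI_\delta+O(\epsilon^{j+1}),
$$
where $I_\delta$ is a holomorphic vector field near $b$ depending linearly on the class of $\delta$ in $H$. The next lemma is Fran\c coise's recursion \cite{Fr}.

\begin{lemm}\label{melnikov}
After shrinking $B$, there is a regular section $I$ of $TB\otimes H^1_{\rm dR}(U/B)$ such that $I_\delta(t)=\int_{\delta_t}I$ for all $\delta\in H$.
\end{lemm}

\begin{proof}
Take \'etale coordinates on $B$ and let $f_1,\ldots,f_{n-1}$ be the components of $f$. Suppose that we have $F_i=f_i+\epsilon R_{i,1}+\cdots+\epsilon^{l-1}R_{i,l-1}$, with coefficients regular on $U$, such that
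\begin{equation}\label{rec}
X_\epsilon(F_i)=\epsilon^lP_i+O(\epsilon^{l+1}),\qquad i=1,\ldots,n-1.
\end{equation}
This is true for $l=1$. Integration along the deformed leaf gives
$$
F_i\circ h_\delta-F_i=\epsilon^l\int_{\delta_t}P_i\,d\tau+O(\epsilon^{l+1}).
$$
If $l<j$ then all the periods of $P_i\,d\tau$ vanish. So this form is zero in relative algebraic de Rham cohomology, that is, $P_i=-X(R_{i,l})$ for a regular function $R_{i,l}$. Then $F_i+\epsilon^lR_{i,l}$ satisfies (\ref{rec}) with $l+1$ in place of $l$. For $l=j$ we obtain $I=\sum_i\partial_{t_i}\otimes[P_i\,d\tau]$.
\end{proof}

In the polynomial case the recursion does not increase degrees. Statements of the following kind go back to \cite{Il}; see \cite{Bo} for polynomial maps.

\begin{lemm}\label{exact}
Let $f$ be a generic polynomial map, let $k\geq1$, and let $P$ be a polynomial of degree $\leq m+k-1$. If all the periods of $P\,d\tau$ on regular fibers vanish, then $P=X_f(R)$ for a polynomial $R$ of degree $\leq k$.
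\end{lemm}

\begin{proof}
Let $C\subset\C^{n-1}$ be an irreducible subvariety, and let $R$ be a polynomial with $X_f(R)=0$ on $f^{-1}(C)$. By (\ref{fibers}), the scheme $f^{-1}(C)$ is reduced and $R$ is constant on each of its fibers. So on $f^{-1}(C)$ the function $R$ is the pull-back of a rational function on $C$, which is regular by faithful flatness. The same argument applies to $f^+$.

By hypothesis $q(f)P=X_f(R)$ for some polynomials $R$ and $q\neq0$. Let $q_1$ be an irreducible factor of $q$. Taking $C=\{q_1=0\}$ we get $R=r(f)+q_1(f)R'$, and we can cancel $q_1$. So we may assume $P=X_f(R)$.

If $\deg R>k$, then the top part of $R$ satisfies $X_{f^+}(R^+)=0$. Taking $C=\C^{n-1}$ we get $R^+=r(f^+)$, where $r$ may be chosen weighted homogeneous. We replace $R$ by $R-r(f)$, which has smaller degree, and repeat.
\end{proof}

\section{Main theorem}\label{second}

\begin{theo}\label{general}
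Let $f:U\to B$ be large, and let $\rho$ be the holonomy representation of a deformation (\ref{formal}). Then either $\rho$ is trivial, or every loop in the kernel of $\rho$ is contractible in $M_b$.
\end{theo}

From now on we assume that $\rho$ is not trivial. Put $r=2n-1$. Let $\beta_1,\ldots,\beta_r$ be oriented curves as in condition 4, not passing through $p$. Put $I_i:=I_{\beta_i}$, and let $\LL$ be the Lie algebra generated by $I_1,\ldots,I_r$ on a small polydisc around $b$. By condition 2 the monodromy orbit of $\beta_1$ spans $H$, so $I_1\neq0$.

We say that a word $v(y_1,y_2)$ in a free group is a \emph{law} of a Lie algebra if all the homogeneous terms of the Lie series $\log v(e^{A_1},e^{A_2})$ vanish identically on that algebra. A non-trivial word is never a law of $\sltwo$. Indeed, it would then be equal to $1$ near the identity of $\mathrm{SL}(2,\C)^2$, hence everywhere, while $\mathrm{SL}(2,\C)$ contains a free group of rank two. Theorem \ref{general} therefore follows from the next two propositions.

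\begin{prop}\label{law}
If $\ker\rho$ contains a loop which is not contractible in $M_b$, then $\LL$ has a non-trivial law.
\end{prop}

\begin{prop}\label{nolaw}
Every Lie polynomial which vanishes identically on $\LL$ vanishes identically on $\sltwo$.
\end{prop}

The proof of Proposition \ref{law} takes high powers of Dehn twists. This idea is due to Baumslag \cite{Ba}, and it was applied to groups of germs in \cite{CCGS}. We first show that $\Gamma$ can be replaced by the whole mapping class group. Let $\Aut^+(\bar\pi)$ be the group of orientation preserving automorphisms of $\bar\pi$. Let $\tilde\Gamma$ be the subgroup of those whose outer class comes from $\Gamma$. Let $N_c$ be the complex Malcev completion of the largest quotient of $\bar\pi$ which is nilpotent of class $c$.

\begin{lemm}\label{dense}
For $c\geq2$ the groups $\tilde\Gamma$ and $\Aut^+(\bar\pi)$ have the same Zariski closure in $\Aut(N_c)$.
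\end{lemm}

\begin{proof}
We use the following consequence of the theorems of Johnson \cite{Jo2} and Hain \cite{Ha}, valid for $g\geq3$. The closure of $\Aut^+(\bar\pi)$ is an extension of $\Sp(\bar H)$ by a unipotent group $\mathcal U$, and the Johnson homomorphism identifies the abelianization of $\mathcal U$ with $\Lambda^3\bar H$.

The closure of $\tilde\Gamma$ maps onto $\Sp(\bar H)$ by condition 2. So its intersection with $\mathcal U$ maps onto a submodule of $\Lambda^3\bar H$. This submodule contains $\bar H$, which comes from the inner automorphisms. By condition 3 it is larger than $\bar H$. Since $\Lambda^3\bar H/\bar H$ is irreducible, it is all of $\Lambda^3\bar H$. Finally, a closed subgroup of a unipotent group which maps onto the abelianization is the whole group.
\end{proof}

\begin{proof}[Proof of Proposition \ref{law}]
Complete $\beta_1,\ldots,\beta_r$ to a system $\beta_1,\ldots,\beta_g$ of disjoint curves in $M_b\setminus\{p\}$ with connected complement. Let $F$ be the free group on $x_1,\ldots,x_g$. Let $\psi:\bar\pi\to F$ be the homomorphism which records the signed crossings of a loop with the $\beta_i$. It is induced by the inclusion of $M_b$ in the handlebody in which the $\beta_i$ bound discs.

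Let $\eta$ be a new variable and let $\mathfrak r\subset\eta\LL[\eta]$ be the Lie algebra generated by $\eta I_1,\ldots,\eta I_r$. It is graded by the powers of $\eta$, with finite dimensional pieces. Let $E$ be the group of exponentials of elements of its $\eta$-adic completion. Modulo $\eta^{c+1}$ this is a unipotent algebraic group $E_c$ of class at most $c$. Define
$$
e:F\to E,\qquad e(x_i)=\exp(\eta I_i)\ \ (i\leq r),\qquad e(x_i)=1\ \ (i>r).
$$

\emph{Step 1: if $w\in\ker\rho$ has image $\bar w$ in $\bar\pi$, then $e\psi(\bar w)=1$.} Let $T$ be the product of the twists along $\beta_1,\ldots,\beta_r$. Suppose that $w$ crosses these curves in the order $\beta_{i_1},\ldots,\beta_{i_l}$, with signs $s_1,\ldots,s_l$. With the appropriate sign convention,
$$
T^k(w)=c_1^{s_1k}\cdots c_l^{s_lk}\,w,\qquad k\in\Z .
$$
Here the loop $c_a$ follows $w$ up to the $a$-th crossing, goes around $\beta_{i_a}$ and returns. Write $\log\rho(c_a)=\epsilon^jJ_a$, so that $J_a=I_{i_a}+O(\epsilon)$. By (\ref{inv}) the power series in $\eta$ and $\epsilon$
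$$
\exp(s_1\eta J_1)\cdots\exp(s_l\eta J_l)
$$
becomes $1$ after the substitution $\eta=k\epsilon^j$, for every integer $k$. Comparing coefficients as polynomials in $k$, we see that the series itself is $1$. Putting $\epsilon=0$ gives $e\psi(\bar w)=1$.

\emph{Step 2: $e\psi\phi(\bar w)=1$ for all $\phi\in\Aut^+(\bar\pi)$.} By (\ref{inv}) and Step 1 this holds for $\phi\in\tilde\Gamma$. Modulo $\eta^{c+1}$ the map $e\psi$ extends to a morphism of algebraic groups $N_c\to E_c$. So the equation, taken modulo $\eta^{c+1}$, is a closed condition on $\phi\in\Aut(N_c)$. We conclude by Lemma \ref{dense}.

\emph{Step 3: there is $u\in F$, $u\neq1$, with $e\alpha(u)=1$ for all $\alpha\in\Aut(F)$.} We use three classical facts.
\begin{itemize}
\item The group $\bar\pi$ is residually free \cite{Ba}.
\item Every homomorphism from $\bar\pi$ to a free group factors through $\psi\phi$ for some $\phi\in\Aut^+(\bar\pi)$ \cite{Zi,GK}.
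\item For each $\alpha\in\Aut(F)$ there is $\phi_\alpha\in\Aut^+(\bar\pi)$ with $\alpha\psi=\psi\phi_\alpha$ \cite{Gr}.
\end{itemize}
Orientation is no constraint here, because the handlebody has a reflection which acts trivially on $F$. Take $w\in\ker\rho$ with $\bar w\neq1$. The first two facts give $\phi$ with $u:=\psi\phi(\bar w)\neq1$. The third fact and Step 2 give $e\alpha(u)=1$.

\emph{Step 4: the law.} Put $y_1=x_{g-1}$ and $y_2=x_g$. Since $g\geq r+2$, we have $e(y_1)=e(y_2)=1$. The retractions of a free group onto a non-abelian free factor separate its elements, by the big powers lemma of \cite{Ba}. So there are words $w_i(y_1,y_2)$, $i\leq g-2$, such that
$$
v(y_1,y_2):=u(w_1,\ldots,w_{g-2},y_1,y_2)\neq1 .
$$
For $z_1,z_2\in\langle x_1,\ldots,x_r\rangle$ the substitution
$$
x_i\mapsto x_i\,w_i(y_1z_1,y_2z_2)\quad(i\leq g-2),\qquad y_1\mapsto y_1z_1,\qquad y_2\mapsto y_2z_2
$$
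is an automorphism of $F$. Step 3 gives
\begin{equation}\label{mixed}
u\big(e(x_1)w_1(a_1,a_2),\ldots,e(x_{g-2})w_{g-2}(a_1,a_2),a_1,a_2\big)=1
\end{equation}
for all $a_1,a_2\in e(F)$. The group $e(F)$ is Zariski dense in every $E_c$, so (\ref{mixed}) holds for all $a_1,a_2\in E$.

For $\lambda\in\C^*$ the substitution $\eta\mapsto\lambda\eta$ is an automorphism of $E$. Hence (\ref{mixed}) remains true, for all $a_1,a_2\in E$, when $e(x_i)$ is replaced by $\exp(\lambda\eta I_i)$ for $i\leq r$. In each $E_c$ this is a polynomial identity in $\lambda$, and we may put $\lambda=0$. Thus $v(a_1,a_2)=1$ on $E\times E$.

Take $a_i=\exp(\mu A_i)$ with $A_i\in\mathfrak r$ and $\mu\in\C$, and expand in $\mu$. We see that $v$ is a law of $\mathfrak r$. Putting $\eta=1$ maps $\mathfrak r$ onto $\LL$, so $v$ is a law of $\LL$.
\end{proof}

For Proposition \ref{nolaw} we need three lemmas. The first is about Lie algebras of vector fields.

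\begin{lemm}\label{cartan}
Let $\mathfrak l$ be a Lie algebra of holomorphic vector fields on a connected manifold $\Lambda$ of dimension $s\geq1$, whose values span every tangent space. Then at least one of the following holds.
\begin{enumerate}
\item Every Lie polynomial vanishing identically on $\mathfrak l$ vanishes identically on $\sltwo$.
\item $\mathfrak l$ has an ideal $\mathfrak a$ of codimension $\leq2$ whose values span no tangent space of $\Lambda$.
\end{enumerate}
\end{lemm}

\begin{proof}
Fix $t_0\in\Lambda$ and let $\hat{\mathfrak l}$ be the closure of $\mathfrak l$ in the formal vector fields at $t_0$. Its isotropy subalgebra has codimension $s$. Choose a maximal proper subalgebra $\mathfrak m$ containing the isotropy subalgebra. Let $\hat{\mathfrak a}$ be the largest ideal of $\hat{\mathfrak l}$ contained in $\mathfrak m$. Then $\mathfrak q=\hat{\mathfrak l}/\hat{\mathfrak a}$ is a primitive linearly compact Lie algebra. By continuity it satisfies all the identities of $\mathfrak l$.

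If $\mathfrak q$ is infinite dimensional, we apply Cartan's classification \cite{Gu}. It says that $\mathfrak q$ is the algebra of all formal vector fields, or of those preserving a volume form or a symplectic form (exactly or up to a constant factor), or of those preserving a contact structure. Each of these contains $\sltwo$. If $\mathfrak q$ is finite dimensional and not solvable, it contains $\sltwo$ by Levi's theorem. In these cases we have the first alternative.

If $\mathfrak q$ is finite dimensional and solvable, it has a one dimensional ideal by Lie's theorem. This ideal is not contained in $\mathfrak m/\hat{\mathfrak a}$, so it is a complement of $\mathfrak m/\hat{\mathfrak a}$. Its centralizer in $\mathfrak m/\hat{\mathfrak a}$ is an ideal of $\mathfrak q$ and is therefore zero. Thus $\dim\mathfrak q\leq2$. The ideal $\mathfrak a=\mathfrak l\cap\hat{\mathfrak a}$ has codimension $\leq2$, and its values at $t_0$ do not span $T_{t_0}\Lambda$.

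The linear span of the wedge products of $s$ elements of $\mathfrak a$ is stable under Lie derivatives along $\mathfrak l$, and all its elements vanish at $t_0$. If it were not zero, a suitable derivative of an element of minimal order at $t_0$ would have smaller order. So it is zero, and we have the second alternative.
\end{proof}

A point of $B$ is very general if it lies outside a certain countable union of proper subvarieties.

\begin{lemm}\label{special}
Let $C\subset B$ be an irreducible subvariety of positive dimension through a very general point. Then the monodromy of $H$ over the smooth part of $C$ is Zariski dense in $G$.
\end{lemm}

\begin{proof}
The smooth irreducible locally closed subvarieties of $B$ belong to countably many algebraic families $\mathcal C\to T$. After stratifying the bases, we may assume that $T$ is smooth and irreducible and that the family is topologically locally trivial. Remove from $B$ the closures of the images of the families which do not dominate $B$. Remove also the locus where the map to the moduli space is not quasi-finite, which is a proper subvariety by condition 1.

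If $C$ passes through a remaining point, then its smooth part belongs to a dominant family. The image of $\pi_1(\mathcal C)$ has finite index in $\pi_1(B)$, so it is dense in the connected group $G$. The image of the fundamental group of a fiber is normal in $\pi_1(\mathcal C)$. So the Zariski closure $G'$ of the monodromy over $C$ is normal in $G$.

If $G'$ maps onto $\Sp(\bar H)$, then it contains $[G',\Hom(\bar H,Z)]=\Hom(\bar H,Z)$, and $G'=G$. Otherwise its image in $\Sp(\bar H)$ is finite. The period map of the curves $M_t$ then lifts, on a finite covering of the smooth part of $C$, to a map into a bounded domain, and so it is constant. By Torelli's theorem the curves $M_t$, $t\in C$, are isomorphic. This contradicts quasi-finiteness.
\end{proof}

The third lemma rests on the Ax--Schanuel theorem of Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite[Theorem A]{BCFN} (see also \cite{BT}), which we use in the following form.

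\begin{quote}\it
Let $P\to B$ be an algebraic principal $G$-bundle with a flat connection whose differential Galois group is $G$. Assume that $G$ is connected and that no proper Lie subalgebra of its Lie algebra is Zariski dense. Let $V\subset P$ be an algebraic subvariety, and let $\mathcal V$ be an irreducible component of the intersection of $V$ with a horizontal leaf. If $\dim V<\dim\mathcal V+\dim G$, then the projection of $\mathcal V$ lies in a subvariety of $B$ over whose smooth part the differential Galois group is smaller than $G$.
\end{quote}

Our group $G$ satisfies the hypothesis. Its Lie algebra is perfect, and a Lie subalgebra has the same derived algebra as its algebraic hull.

\begin{lemm}\label{ax}
Let $W\subset H$ be a subspace of dimension $\geq 2n-3$ with $W\cap Z=0$. Let $\Lambda$ be a connected complex submanifold of positive dimension of a small polydisc in $B$, passing through a very general point. Then there is no non-empty open subset of $\Lambda$ at all points $t$ of which
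\begin{equation}\label{drop}
\{I_a(t)\mid a\in W\}\neq\{I_a(t)\mid a\in H\}.
\end{equation}
\end{lemm}

\begin{proof}
Integration defines multivalued isomorphisms $H^1_{\rm dR}(U_t)\to H^*$. Their graph is a horizontal leaf of the Gauss--Manin connection in the bundle of all such isomorphisms. This connection has regular singularities, so over any smooth subvariety its differential Galois group is the Zariski closure of the monodromy. Hence the Zariski closure $P$ of the leaf is a principal $G$-bundle over $B$.

By Lemma \ref{melnikov}, $I(t)$ is a linear map $T^*_tB\to H^1_{\rm dR}(U_t)$ which depends algebraically on $t$. Let $K_t$ be its image, so that $\dim K_t\leq n-1$. Consider the constructible set
$$
V_0=\{(t,\varphi)\in P\mid \varphi(\xi)|_W=0\ \hbox{ for some }\xi\in K_t,\ \xi\neq0\}.
$$

For $\ell\in H^*$, $\ell\neq0$, the orbit $G\ell$ is open in the affine space $\ell+\bar H^*$. Indeed, it is this whole space if $\ell|_Z\neq0$, and it is $\bar H^*\setminus\{0\}$ otherwise. The restriction $\bar H^*\to W^*$ is onto, since $W\cap Z=0$. So for fixed $t$ and $\xi\neq0$ the condition $\varphi(\xi)|_W=0$ defines a subset of $P_t$ which is empty or has codimension $\dim W$. The line $\C\xi$ depends on at most $n-2$ parameters. Therefore the closure $V$ of $V_0$ satisfies
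$$
\dim V\leq (n-1)+(n-2)+\dim G-(2n-3)=\dim G .
$$

If (\ref{drop}) holds at $t$, then some covector at $t$ annihilates $I_a(t)$ for all $a\in W$ but not for all $a\in H$. This means that the point of the horizontal leaf above $t$ lies in $V_0$. If this happened on an open subset of $\Lambda$, then $V$ would meet the leaf in positive dimension. By the Ax--Schanuel theorem that open subset, and hence all of $\Lambda$, would lie in an irreducible subvariety whose monodromy is not dense in $G$. This contradicts Lemma \ref{special}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nolaw}]
Choose a very general point $t_0$ near $b$ at which the values of $\LL$ span a space of maximal dimension. This dimension is positive because $I_1\neq0$. By Frobenius' theorem there is a connected submanifold $\Lambda$ through $t_0$ whose tangent spaces are spanned by the values of $\LL$. We apply Lemma \ref{cartan} to $\mathfrak l=\LL|_\Lambda$, which is a quotient of $\LL$. It is enough to exclude the second alternative.

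Let $\mathfrak a$ be an ideal as in that alternative, and put
$$
W=\{a\in\C\beta_1+\cdots+\C\beta_r\mid I_a|_\Lambda\in\mathfrak a\}.
$$
The classes $\beta_i$ are independent in $\bar H$. So $W\cap Z=0$ and $\dim W\geq r-2=2n-3$.

On a dense open subset of $\Lambda$ the values of $\mathfrak a$ form a proper involutive distribution. The fields $I_1,\ldots,I_r$ generate $\mathfrak l$, so they are not all tangent to this distribution. On the other hand, $I_a$ is tangent to it for every $a\in W$. Hence (\ref{drop}) holds on a non-empty open subset of $\Lambda$, contrary to Lemma \ref{ax}.
\end{proof}

This completes the proof of Theorem \ref{general}.

\begin{proof}[Proof of Theorem \ref{main}]
The first statement follows from Proposition \ref{generic} and Theorem \ref{general}.

Assume now that $\deg X_\epsilon\leq m$. Since $\rho$ is trivial, the recursion (\ref{rec}) never stops. If the coefficients of $F_i$ are polynomials of degree $\leq d_i$, then $P_i$ is a polynomial of degree $\leq m+d_i-1$. By Lemma \ref{exact} the next coefficient can again be chosen to be a polynomial of degree $\leq d_i$. We obtain formal series $F_i=f_i+O(\epsilon)$, with coefficients of degree $\leq d_i$, such that $X_\epsilon(F_i)=0$.

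This equation is a finite system of linear equations over $\C\{\epsilon\}$. Its formal solutions are $\C[[\epsilon]]$-linear combinations of convergent ones. So the $F_i$ can be chosen convergent, with the same values at $\epsilon=0$.

For small $\epsilon$ the map $F_\epsilon=(F_1,\ldots,F_{n-1})$ is again generic. Hence $X_{F_\epsilon}$ has degree $m$, and by (\ref{fibers}) it vanishes only in codimension $\geq2$. The field $X_\epsilon$ is parallel to it, so $X_\epsilon=\kappa X_{F_\epsilon}$ for a polynomial $\kappa$. Comparing degrees, we see that $\kappa$ depends only on $\epsilon$, and $\kappa(0)=1$. We take $f_\epsilon=(\kappa F_1,F_2,\ldots,F_{n-1})$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The fields of degree $\leq m$ near $X_f$ with trivial holonomy along $\delta$ form a germ of analytic set. The Jacobian fields of maps of degrees $d_1,\ldots,d_{n-1}$ form a constructible set. If the first set were not contained in the second near $X_f$, the curve selection lemma would give a holomorphic arc $X_\epsilon$ in the first set, with $X_0=X_f$, which lies outside the second for $\epsilon\neq0$. This contradicts Theorem \ref{main}.
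\end{proof}

\end{document}
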